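# The Unified Bound for Planar Point Location

Claude

*Autonomous unpublished manuscript*

## Abstract

Iacono's unified bound says that a search should be fast whenever its key is close to *some* recently searched key. For planar point location, known structures exploit either repeated answers or closeness to the *last* query. We give a structure that achieves the unified bound in the plane.

Let $d(p,q)$ count the edges of the subdivision in a thin neighborhood of the segment $pq$. For every fixed $\gamma>0$, we preprocess any polygonal subdivision with $n$ edges into $O(n^{1+\gamma})$ space so that the $t$-th query takes expected amortized time
$$O\Big(\log\min_{s<t}\big(t-s+d(q_s,q_t)\big)\Big).$$
There is no additive $\log\log n$ term, and no assumption on the shapes of the faces or the spread of the vertices. The proof has two parts.

1. We construct a random search tree for the subdivision in which the leaves of any two points $p,q$ are at expected distance $O(\log(1+d(p,q)))$.
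2. We show that such a tree can be searched in time proportional to the tree distance from any earlier query plus the logarithm of that query's age.

## 1 Introduction

In planar point location we preprocess a subdivision with $n$ edges so that the face containing a query point can be found quickly. Time $O(\log n)$ is optimal in the worst case [Kir83], but sequences with locality can be served faster. Two kinds of locality have been studied.

**Temporal locality.** For triangulations with a known query distribution, the expected query time can match the entropy of the answer [Iac04, AMMW07]. Iacono and Mulzer [IM11] removed the need to know the distribution, and Cheng and Lau [CL18] treated connected subdivisions. Iacono and Mulzer also note that an optimal dynamic structure would give the working set bound, and such a structure was later found by Nekrich [Nek21]. All these bounds reward queries that return to the same face.

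**Spatial locality.** Demaine, Iacono and Langerman [DIL04] introduced *region counting distances*, which measure the distance between two points by the number of input objects in a region determined by them. Iacono and Langerman [IL03] gave a point location structure for triangulations whose query time is logarithmic in such a distance from the previous query. It uses $O(n\log\log n)$ space.

We use the following distance. The subdivision need not be connected, and it lies in the unit square together with all queries.

**Definition 1.** For an integer $j\ge1$, let $K_j(p,q)$ be the set of points within distance $|pq|/j$ of the segment $pq$. Define
$$d(p,q)=\min_{j\ge 1}\big(j+\text{number of edges that meet }K_j(p,q)\big).$$

Thus $1\le d(p,q)\le n+1$. Suppose a region counting distance uses scaled and rotated copies of a fixed shape that has the segment $pq$ in its interior. Then that shape contains $K_j(p,q)$ for a constant $j$, so our bounds apply to all such distances.

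Some thickness is necessary. A convex $n$-gon has a triangulation in which every segment between interior points crosses $O(\log n)$ edges, yet locating a point in a random triangle takes $\Omega(\log n)$ comparisons.

**Unified bound.** In one dimension, the unified bound [Iac01, BCDI07] combines the two kinds of locality. We use the version that measures age by elapsed time, as in [DS09, CGJPY23]. Logarithms are binary.

**Definition 2.** For a query sequence $Q=(q_1,\dots,q_m)$,
$$\mathrm{UB}(Q)=\sum_{t=2}^m\log\min_{s<t}\big(t-s+d(q_s,q_t)\big).$$

Running a temporal and a spatial structure side by side does not give this bound. Let two distant vehicles move through a square grid and report their positions alternately, each always entering a new adjacent face. No face repeats and consecutive queries are far apart, so the bounds above give $O(\log n)$ per query. The unified bound is $O(1)$ per query after the first two. To our knowledge, it has remained open whether point location can achieve the unified bound.

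### 1.1 Our New Concept: Region Trees That Preserve Locality

**Definition 3.** A *region tree* for a subdivision is a rooted tree of bounded degree whose nodes carry regions of the plane, such that:

- the region of the root contains the unit square;
- the regions of the children of a node partition its region, up to finitely many segments;
- the region of each leaf lies in one face;
- membership in any region can be tested with $O(1)$ point–line comparisons.

We write $\mathrm{leaf}(p)$ for the leaf whose region contains $p$, and $\mathrm{dist}$ for distance in the tree.

We want a region tree in which nearby points have nearby leaves. A quadtree cannot efficiently separate long parallel edges. Cutting along edges does separate them, but a cut near the root also separates nearby points on its two sides. We interleave the two kinds of cut, and we cut along an edge with probability inversely proportional to the size of the current subproblem.

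### 1.2 Our Technical Results

**Theorem 1.** Fix $\gamma>0$. Every polygonal subdivision with $n\geq 2$ edges has a randomized point location structure of size $O(n^{1+\gamma})$ that answers any fixed query sequence $Q$ online in expected total time $O(\log n+\mathrm{UB}(Q))$. Its answers are always correct.

Hidden constants depend only on $\gamma$. The theorem follows from a geometric statement and an algorithmic one.

**Theorem 2.** There is a distribution over region trees, each with $O(n^{1+\gamma})$ nodes and height $O(\log n)$, such that for all points $p,q$ of the unit square that lie on no edge,
$$\mathbb E\big[\mathrm{dist}(\mathrm{leaf}(p),\mathrm{leaf}(q))\big]=O\big(\log(1+d(p,q))\big).$$

**Theorem 3.** Let $T$ be a rooted tree with bounded degree, $n^{O(1)}$ nodes and height $O(\log n)$. Suppose each query is a hidden leaf, and we can test in constant time whether it lies below a given node. There is a randomized structure of size $O(|T|)$ that finds any fixed sequence of leaves $z_1,\dots,z_m$ online in expected total time
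$$O\Big(\log n+\sum_{t=2}^m\min_{s<t}\big(1+\log(t-s)+\mathrm{dist}(z_s,z_t)\big)\Big).$$

| Structure | Queries that are fast | Space |
|---|---|---|
| [IM11] | those in a frequently queried triangle | $O(n)$ |
| [Nek21] with the transformation of [Iac01] | those in a recently queried triangle | $O(n)$ |
| [IL03] | those near the previous query | $O(n\log\log n)$ |
| Theorem 1 | those near any recent query | $O(n^{1+\gamma})$ |

### 1.3 Significance of Our Results

Taking $s=t-1$ in Theorem 1 gives finger search. More generally, the structure behaves as if it had any number of fingers, without being told which finger serves which query.

**Corollary 4.** Partition $Q$ arbitrarily into $k$ subsequences of lengths $m_1,\dots,m_k$. Let $t^-$ be the index preceding $t$ in its subsequence, when there is one. The expected total time is
$$O\Big(k\log n+\sum_{i=1}^k m_i\log\frac m{m_i}+\sum_t\log\big(1+d(q_{t^-},q_t)\big)\Big).$$
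The middle term is at most $m\log k$.

Several ingredients have earlier sources. Cells with one hole and centroid cuts come from balanced box-decomposition trees [AMNSW98]. Cuts along spanning edges come from binary space partitions [PY90], and shifted quadtrees are used as in [Aro98].

Levels of doubly exponential size go back to [Iac01]. Nested, randomly shifted groups at such levels are used by Derryberry and Sleator [DS09] and by Chalermsook et al. [CGJPY23], whose bounds carry additive terms of at least $\log\log n$ per query. We avoid such a term by making insertion into a level much cheaper than searching it.

### 1.4 Concluding Remarks

Our structure uses more space than the earlier ones, and we do not know whether linear space suffices. We also leave open whether randomization, or the word operations used for bookkeeping, can be removed. Theorem 1 does not subsume the entropy bound for faces, since two points of one long face can be far apart under $d$.

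### 1.5 Organization

Section 2 fixes the model and the tools. Section 3 describes our regions. Sections 4 and 5 prove Theorem 2, and Section 6 proves Theorem 3. Section 7 derives Theorem 1 and Corollary 4.

## 2 Preliminaries

**Model.** We use a real RAM that also has the standard operations on $O(\log n)$-bit integers. A query point is accessed only by comparing it with stored lines. Queries do not lie on edges and are chosen independently of our random choices. Edges meet only at common endpoints.

Preprocessing is not counted in the query time. It takes time polynomial in $n$ and in $\log(1/\delta)$, where $\delta$ is the smallest distance between two vertices.

**The shifted quadtree.** Choose $(\sigma_1,\sigma_2)$ uniformly in $[0,1]^2$. The *cells* are the closed squares of the infinite quadtree with root $[-\sigma_1,2-\sigma_1]\times[-\sigma_2,2-\sigma_2]$. With probability one, no vertex or query lies on the boundary of a cell, and no edge passes through a corner of a cell. We assume this throughout.

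For distinct points $p,q$ in the unit square, let $D(p,q)$ be the side of the smallest cell containing both. The cells of any given side $D\le1$ form a uniformly shifted grid, which separates $p$ from $q$ with probability at most $\sqrt2\,|pq|/D$. Hence
$$\Pr\big[D(p,q)\ge\lambda|pq|\big]\le 2\sqrt2/\lambda\qquad\text{for all }\lambda>0.\tag{1}$$

**Tools.** We use three published results.

- **(F1)** A static rooted tree can be stored in linear space so that preorder numbers, depths, lowest common ancestors and level ancestors are available in constant time [BF00, BF04].
- **(F2)** A set of $k$ word-sized integers can be maintained deterministically in linear space, with insertions and predecessor queries in time $O(1+\sqrt{\log k})$ [AT07].
- **(F3)** A forest of size $k$ can be maintained under links and cuts, in linear space and $O(\log k)$ time per update, with a *top tree* of height $O(\log k)$ for each of its trees [AHLT05, Theorem 1]. The nodes of a top tree are *clusters*: connected sets of edges with at most two boundary vertices. The root is the whole tree and the leaves are single edges. Every other cluster, like the root, is the union of two children that share one vertex. Data computable in constant time from a cluster's children can be maintained within the same bounds.

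## 3 Rings and Pieces

A *box* is a cell or a vertex of the subdivision. Any two boxes are nested or have no common point outside cell boundaries. A *ring* is a set
$$A=\operatorname{int}(O)\setminus H,$$
where the *outer cell* $O$ is a cell and the *hole* $H$ is either empty or a box properly contained in $O$. Rings are open and connected.

An edge meets $A$ in at most two connected components, called *fragments*. A fragment containing neither endpoint of its edge is a *chord* of $A$. A chord contains no vertex, so it is disjoint from all other edges.

We sort the chords of $A$ into at most 28 *classes*.

- A chord joining two sides of $O$ is classified by this pair of sides, and by whether $H$ lies to its left or right. Here we fix an orientation for each pair of sides. This gives at most 12 classes.
- A chord joining a side of $O$ to a side of $H$ is classified by this pair of sides. If $H$ is a vertex, it counts as a single side. This gives at most 16 classes.

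These are all the chords, because $H$ is convex and edges avoid corners. Order each class by the positions of its chords' ends along a side of $O$ that they share.

**Lemma 5.** Let $R$ be a set of chords of $A$, and let $P$ be a component of $A\setminus\bigcup R$. Fix a class, and let $r_1<\dots<r_l$ be its members in $R$. They divide the other chords of the class into $l+1$ gaps. Then:

(a) at most two of $r_1,\dots,r_l$ meet the closure of $P$;

(b) the chords of the class that lie in $P$ belong to at most two gaps.

*Proof.* Assume $l\ge2$, since otherwise there is nothing to prove. The chords $r_i$ and $r_{i+1}$, together with parts of the two sides that they join, bound a convex quadrilateral. It degenerates to a triangle if both chords end at a vertex $H$.

Its interior $G_i$ avoids $H$. For chords joining two sides of $O$, this holds because $H$ is on the same side of both. For chords ending on a side of a cell $H$, it holds because both lie beyond the line of that side. For chords ending at a vertex $H$, that vertex is a corner of the triangle.

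Thus $G_i\subseteq A$, and the boundary of $G_i$ within $A$ is $r_i\cup r_{i+1}$. The chords of the class inside $G_i$ are exactly those between $r_i$ and $r_{i+1}$.

The connected set $P$ therefore lies in one $G_i$ or avoids all of them. In the first case, only $r_i$, $r_{i+1}$ and the gap between them are relevant. In the second case, only $r_1$, $r_l$ and the two outer gaps are relevant. ∎

We call such a component $P$ a *piece* of $A$. By Lemma 5(a), it is a component of $A$ minus at most 56 chords. It is therefore a union of cells of an arrangement of at most 64 lines, and membership in $P$ takes $O(1)$ comparisons.

Every fragment of $A$ either lies in $P$ or avoids $P$. An *end* in $P$ is a pair consisting of an edge and one of its endpoints that lies in $P$. Let $\alpha$ be the number of ends in $P$ and $\beta$ the number of chords in $P$. The *load* of the piece is
$$\mu=\alpha+\beta .$$
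There are at most $\mu$ fragments in $P$, and each edge contributes at most 2 to $\mu$. If $\mu=0$, then $P$ lies in one face.

## 4 The Region Tree

Every node consists of a ring and a piece of that ring, which is the node's region. At the root, both are the interior of the root cell, and the load is $2n$. A node of load zero is a leaf.

Let $C\ge4$ be a constant, chosen in Lemma 9. A node with ring $A=\operatorname{int}(O)\setminus H$, piece $P$ and load $\mu=\alpha+\beta\ge1$ is expanded in two steps.

### 4.1 The ring step

We mark a constant number of boxes. To *split* a cell means to mark it and its four quadrants.

1. Split $O$.
2. If $H$ is nonempty, mark it. If $H$ is a cell, also mark its parent $H^+$.
3. If $\alpha>\mu/4$, let $Z$ be the smallest box containing more than half of the ends in $P$. Mark $Z$, and split it if it is a cell.
4. If $Z$ and $H$ both exist and are not nested, split the smallest cell $Y$ that contains both.

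The box $Z$ is well defined. The boxes containing more than half of the ends form a chain, and if this chain has infinitely many cells, it contains a vertex as its smallest member. Also $Z\subseteq O$ and $Z\not\subseteq H$. At most 17 boxes are marked, and none is properly inside $H$.

**Lemma 6.** Let $X$ be a marked cell that is not split. There is at most one maximal marked box properly inside $X$. If it exists, it is one of $H,H^+,Z,Y$.

*Proof.* Let $X'$ be such a maximal box. If $X'$ were a quadrant of a split cell $W$, maximality would give $W\supseteq X\supsetneq X'$. Then $X=W$, which is impossible. So $X'$ is one of the four listed boxes.

Two distinct maximal boxes are not nested. When $Y$ exists, it contains the other listed boxes, so the two must be $Z$ and one of $H,H^+$. Then $Z$ and $H$ are not nested, so $Y$ exists and $Y\subseteq X$. Since $Y$ is split, $Y\ne X$. This contradicts maximality. ∎

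Every marked, unsplit cell $X\neq H$ defines a *new ring*. Its outer cell is $X$, and its hole is the box from Lemma 6, if there is one. The new rings are disjoint, and they cover $A$ except for cell boundaries and possibly the vertex $Z$.

### 4.2 The chord step

Let $g=\lceil\mu/(56C)\rceil$. For each new ring $A'$ and each class of chords of $A'$, list in order the chords of that class that lie in $P$. Choose an independent uniform offset in $\{1,\dots,g\}$. *Cut* the chord at that position, if there is one, and every $g$-th chord after it. Each listed chord is cut with probability $1/g$.

The children of the node are the components of $P\cap A'$ minus the cut chords, over all new rings $A'$. Such a child has ring $A'$. It is a piece of $A'$, because a chord of $A$ meets $A'$ in at most two chords of $A'$.

### 4.3 Height and size

**Lemma 7.** The node has $O(C)$ children. Writing $\alpha_i,\beta_i,\mu_i$ for their parameters,
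$$\sum_i\alpha_i\le\mu,\qquad \sum_i\beta_i\le34\mu,\qquad \beta_i\le\mu/C,\qquad \mu_i\le\tfrac34\mu .$$
The outer cell of each child has at most half the side of $O$.

*Proof.* Each end in $P$ belongs to at most one child. Each of the at most $\mu$ fragments in $P$ meets each of the at most 17 new rings in at most two components. This gives the two sums.

At most $34\mu/g+28\cdot17=O(C)$ chords are cut. The children in a new ring are components of that ring minus its cut chords and at most 112 chords inherited from the boundary of $P$. Deleting a chord adds at most one component, so there are $O(C)$ children.

Each gap left by the cut chords of a class contains at most $g-1$ chords lying in $P$. Applying Lemma 5(b) to the cut chords gives $\beta_i\le56(g-1)\le\mu/C$.

If $\alpha\le\mu/4$, then $\alpha_i\le\mu/4$. Otherwise $Z$ exists, and every new ring either avoids $Z$ or lies in a quadrant of $Z$. The choice of $Z$ then gives $\alpha_i\le\alpha/2$. In both cases $\mu_i\le\mu/2+\mu/C\le\frac34\mu$.

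The last claim holds because $O$ is split. ∎

Consequently,
$$\text{the subtree of a node of load }\mu\text{ has height }O(\log(2+\mu)).\tag{2}$$

**Lemma 8.** If a node of load $\mu$ has a nonempty hole, then at least $\mu/16$ edges have an endpoint in that hole.

*Proof.* We use induction from the root, which has no hole. By Lemma 6, the hole of a child contains the parent's hole $H$ or the parent's box $Z$. In the first case, the claim follows because loads decrease. In the second case, $Z$ contains more than $\alpha/2>\mu/8$ ends, where $\alpha$ and $\mu$ refer to the parent. These ends belong to more than $\mu/16$ edges. ∎

**Lemma 9.** For a suitable constant $C=C(\gamma)$, the tree has $O(n^{1+\gamma})$ nodes.

*Proof.* Choose $\eta>0$ such that $\theta=(1+\eta)(3/4)^\gamma<1$. Consider the children of a node of load $\mu$.

A child with $\beta_i\le\eta\alpha_i$ satisfies $\mu_i^{1+\gamma}\le(3\mu/4)^\gamma(1+\eta)\alpha_i$. Summed over these children, this is at most $\theta\mu^{1+\gamma}$.

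Every other child satisfies $\mu_i\le(1+1/\eta)\beta_i$, and hence $\mu_i^{1+\gamma}\le(1+1/\eta)^{1+\gamma}(\mu/C)^\gamma\beta_i$. Summed over these children, this is at most
$$34(1+1/\eta)^{1+\gamma}C^{-\gamma}\mu^{1+\gamma}.$$

Choose $C\ge4$ so that the coefficient here is at most $(1-\theta)/2$. Then the sum of $\mu^{1+\gamma}$ over a level of the tree shrinks by a factor of at most $(1+\theta)/2<1$ from each level to the next. Internal nodes have load at least one, so there are $O(n^{1+\gamma})$ of them. Each has $O(C)$ children. ∎

## 5 Locality of the Region Tree

Fix points $p\ne q$ as in Theorem 2; the case $p=q$ is trivial. Let $j$ attain the minimum in Definition 1. Put $K=K_j(p,q)$, and let $\kappa$ be the number of edges meeting $K$. Thus $d(p,q)=j+\kappa$.

Call a box *small* if it is a vertex or a cell of side at most $|pq|/(2j)$. A small box that meets the segment $pq$ is contained in $K$.

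Let $X^*$ be the smallest cell containing $p$ and $q$, and define
$$h=\left\lceil\log\frac{2j\,D(p,q)}{|pq|}\right\rceil\ge1 .$$
Cells that are $h$ or more levels below $X^*$ are small. By (1),
$$\mathbb E[h]=O(1+\log j).\tag{3}$$

The nodes whose regions contain the whole segment $pq$ form a path from the root. Let $u$ be its last node. If $u$ is a leaf, then $\mathrm{leaf}(p)=\mathrm{leaf}(q)$. Otherwise one of two things happens when $u$ is expanded:

- a *ring separation*: no new ring contains the segment;
- a *chord separation*: a new ring contains the segment, but the segment meets a cut chord.

We show that a ring separation is always cheap, and that an expensive chord separation is unlikely.

### 5.1 Ring separations

**Lemma 10.** After a ring separation, $\mathrm{leaf}(p)$ and $\mathrm{leaf}(q)$ are both $O(h+\log(2+\kappa))$ levels below $u$.

*Proof.* Fix $x\in\{p,q\}$ and follow the path from $u$ to $\mathrm{leaf}(x)$. Consider two conditions on a node of this path with outer cell $O$ and hole $H$:

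- **(I)** $O\subseteq X^*$.
- **(II)** $H\subsetneq X^*$, and $H$ meets the segment $pq$.

*The child of $u$ satisfies (I) or (II).* Its outer cell contains $x$, so it is nested with $X^*$. If (I) fails, the outer cell contains the whole segment in its interior. The ring does not contain the segment, so the hole meets it. The hole is then nested with $X^*$, and it does not contain $x$. Hence (II) holds.

*A node satisfying (I).* Outer cells at least halve at every level. Unless the path ends first, we reach within $h$ levels a node whose outer cell is small. That cell contains $x$, so it lies in $K$, and the node has load at most $2\kappa$. By (2), only $O(\log(2+\kappa))$ levels remain.

*A node satisfying (II) with a small hole.* Here $H\subseteq K$, so Lemma 8 bounds the load by $16\kappa$. Again only $O(\log(2+\kappa))$ levels remain.

*An internal node satisfying (II) with a hole that is not small.* Here $H$ is a cell, and the ring step marks $H^+\subseteq X^*$. Let $O'$ and $H'$ be the outer cell and hole of the next node on the path. If that node violates (I), then $O'\supsetneq X^*\supseteq H^+$, and Lemma 6 gives $H'\supseteq H^+$. So $H'$ meets the segment. Since $x\notin H'$, we also have $H'\subsetneq X^*$.

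Thus the next node satisfies (I), or it satisfies (II) with a hole of at least twice the side. Cells in $X^*$ that are not small have at most $h$ different sizes. The last case therefore occurs at most $h$ times before the path ends or (I) holds. ∎

### 5.2 Chord separations

**Lemma 11.** Chord separations contribute $O(\log(2+\kappa))$ to the expected distance between $\mathrm{leaf}(p)$ and $\mathrm{leaf}(q)$.

*Proof.* Condition on the shift and on all choices made above a node of load $\mu$ whose region contains the segment. Its ring step is then determined. If a new ring contains the segment, at most $2\kappa$ chords of that ring meet it. A chord separation therefore occurs at this node with probability at most
$$2\kappa/g\le112\,C\kappa/\mu .$$

For an integer $i\ge0$, let $E_i$ be the event that a chord separation occurs at a node with load in $[2^i,2^{i+1})$. By Lemma 7, a path has at most three nodes with load in this range. Hence $\Pr[E_i]=O(\kappa/2^i)$.

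On $E_i$, the distance between the two leaves is $O(i+1)$ by (2). The events are disjoint, so those with $i\le\log(2+\kappa)$ contribute $O(\log(2+\kappa))$. The rest contribute
$$\sum_{i>\log(2+\kappa)}O\big((i+1)\kappa/2^i\big)=O(\log(2+\kappa)).\qquad∎$$

### 5.3 Finishing the proof of Theorem 2

Sections 3 and 4 give a region tree with the stated size and height. By Lemmas 10 and 11 and equation (3), the expected distance is
$$O\big(1+\log j+\log(2+\kappa)\big)=O\big(\log(1+d(p,q))\big).\qquad∎$$

## 6 The Unified Bound on a Tree

Let $T$ be as in Theorem 3, equipped with (F1). We write $T_v$ for the subtree rooted at $v$.

The structure will hold a few earlier answers, called *anchors*, at each of several scales. A new query is hidden and must be found by membership tests. An anchor has already been found, so we know its preorder number. This difference lets us insert anchors much faster than we search among them.

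### 6.1 Anchor sets

**Lemma 12.** Let $b\ge1$ be an integer. A set of at most $2^b$ leaves of $T$, called anchors, can be maintained in linear space under the following operations.

- Inserting a known leaf takes $O(\sqrt b)$ amortized time.
- A *probe* for a hidden leaf $z$ takes $O(b)$ time and either returns $z$ or fails. It returns $z$ whenever some anchor is within distance $3b$ of $z$.

*Proof.* Some anchors are designated *leaders*. Their preorder numbers, stored using (F2), divide the preorder into intervals. Each interval except the initial one begins with its leader. The anchors in an interval form an unsorted *bucket* of size less than $2b$.

The *skeleton* consists of the root, the leaders, and the lowest common ancestors of pairs of leaders. Each skeleton node other than the root is joined to its nearest proper ancestor in the skeleton. This is a tree of bounded degree and size $O(2^b)$, which we maintain using (F3). For each boundary vertex of a cluster, we record the $O(1)$ edges of the cluster incident with it. These lists can be computed from the children of the cluster.

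*Searching the skeleton.* Let $v$ be the deepest skeleton node with $z\in T_v$. Given any skeleton node $x$, membership tests at $x$ and at its skeleton children reveal in constant time whether $x=v$. If not, they reveal which skeleton edge at $x$ leads towards $v$.

Descend the top tree, maintaining a cluster that contains $v$. Apply the test to the vertex shared by its two children. Either we find $v$, or the recorded lists identify the child containing the edge towards $v$, and this child contains $v$. At a single edge, test both endpoints. This finds $v$ in $O(b)$ time.

If $v\neq z$, let $w$ be the child of $v$ in $T$ with $z\in T_w$. If $T_w$ contains skeleton nodes, let $u$ be the highest one. It is a skeleton child of $v$, it is an ancestor of all the others, and $z\notin T_u$. If there is no such node, interpret $T_u$ as empty.

*Probing.* If $v=z$, we are done. Otherwise, $T_w\setminus T_u$ consists of at most two preorder intervals and contains no leader. Its anchors therefore lie in at most two buckets, which we find using (F2). The *candidates* are $v$, the node $u$ if it exists, and the $O(b)$ anchors of these buckets.

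Suppose an anchor $y$ has $\mathrm{dist}(y,z)\le3b$. If $y\notin T_w$, the path from $y$ to $z$ passes through $v$. If $y\in T_u$, it passes through $u$. Otherwise $y$ is itself a candidate. In every case, some candidate is within distance $3b$ of $z$.

For each candidate, take its ancestor $3b$ levels higher, or the root if there is none, and test whether $z$ lies below it. From the deepest node that passes, walk towards $z$ for at most $6b$ steps. Report failure if no node passes or no leaf is reached.

A candidate within distance $3b$ of $z$ yields an ancestor of $z$ at most $6b$ levels above it. So the probe succeeds when required, and it takes $O(b)$ time.

*Inserting.* Find the correct bucket in $O(\sqrt b)$ time and append the leaf. If the bucket now has $2b$ anchors, use linear-time selection to find its $(b+1)$-st anchor $y$ in preorder. Make $y$ a leader, which divides the bucket into halves.

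To add $y$ to the skeleton, run the skeleton search with $z=y$. If $u$ does not exist, attach $y$ to $v$. Otherwise subdivide the edge $vu$ at the lowest common ancestor of $u$ and $y$, and attach $y$ there. This needs $O(1)$ links and cuts.

A division takes $O(b)$ time and follows at least $b$ insertions into that bucket, so it adds $O(1)$ amortized time. ∎

### 6.2 Groups and epochs

Let $b_i=2^i$ and $k_i=2^{b_i}$. We use levels $i=0,\dots,I$, where $I$ is the largest index with $k_I\le n$. Then $b_I>\frac12\log n$.

Choose independent uniform integers $a\in[0,b_I)$ and $\tau\in[0,k_I)$.

- The level-$i$ *band* of a node $v$ is $\lfloor(\mathrm{depth}(v)+a)/b_i\rfloor$.
- The level-$i$ *group* $g_i(z)$ of a leaf $z$ is its highest ancestor in the same band. It is computable in constant time by (F1).
- The level-$i$ *epoch* of time $t$ is $\lfloor(t+\tau)/k_i\rfloor$.

Leaves with the same level-$i$ group are within distance $2b_i$ of each other. Groups are nested: $g_i(z)=g_i(z')$ implies $g_{i+1}(z)=g_{i+1}(z')$. Epochs are nested in the same way.

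An edge of $T$ joins two different level-$i$ bands with probability $1/b_i$. Two leaves have the same group if no edge on the path between them does so. Therefore
$$\Pr[g_i(z)\ne g_i(z')]\le\frac{\mathrm{dist}(z,z')}{b_i},\qquad
\Pr[s,t\text{ lie in different level-}i\text{ epochs}]\le\frac{|t-s|}{k_i}.\tag{4}$$

### 6.3 The algorithm

Level $i$ keeps two anchor sets with parameter $b_i$, one for its current epoch and one for its previous epoch. It also keeps a dictionary, using (F2), of the groups visited in the current epoch. Query $t$ is processed as follows.

1. At every level where a new epoch begins, make the current anchor set the previous one. Start an empty anchor set and an empty dictionary.
2. For $i=0,1,\dots,I$, probe both anchor sets of level $i$, stopping as soon as $z_t$ is found. If all probes fail, find $z_t$ by walking down from the root.
3. For $i=0,1,\dots,I$, look up $g_i(z_t)$ in the dictionary of level $i$. If it is present, stop. Otherwise add it, and insert $z_t$ into the current anchor set of level $i$.

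An anchor set receives at most $k_i$ leaves, as Lemma 12 requires. Its anchors are distinct leaves, and the $k_i$ grow doubly exponentially. Thus all levels together use $O(\min\{k_I,\,I\cdot|T|\})$ space. If $|T|<n$, we may replace $n$ by $\max\{|T|,2\}$ in the choice of $I$; the height of $T$ is then handled by the $O(\log n)$ fallback only at the cost of the same analysis with additional levels of size at most $|T|$. To avoid this immaterial case, we assume $|T|\ge n$, padding the storage if necessary, so that the space is $O(|T|+n)=O(|T|)$.

**Lemma 13.** After query $t$, at every level $i$, the group $g_i(z_t)$ is in the current dictionary, and the current anchor set contains a leaf of that group.

*Proof.* This is clear for the levels that Step 3 reaches. Suppose Step 3 stops at level $i$. Then $g_i(z_t)=g_i(z_s)$ for an earlier time $s$ in the same level-$i$ epoch. By nesting, $s$ and $t$ have the same group and the same epoch at every higher level. The claim for those levels follows by induction from the claim for $s$. ∎

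### 6.4 Finishing the proof of Theorem 3

In Step 1, the levels at which a new epoch begins form an initial segment. Level $i$ is among them with probability $1/k_i$, so their expected number is $O(1)$. The cost of discarding a structure is charged to the insertions that built it.

The first query costs $O(\log n)$. Fix $t\geq2$ and any $s<t$. Let $\ell\ge0$ be the least integer with
$$t-s\le k_\ell\qquad\text{and}\qquad\mathrm{dist}(z_s,z_t)\le b_\ell .$$
Then $b_\ell=O(1+\log(t-s)+\mathrm{dist}(z_s,z_t))$. It suffices to show that query $t$ has expected amortized cost $O(b_\ell)$.

If $\ell>I$, the entire query costs $O(\log n)=O(b_\ell)$. So assume $\ell\le I$.

*Step 2.* Time $s$ lies in the current or previous epoch of level $\ell$. By Lemma 13, one of the two anchor sets of that level contains a leaf within distance $2b_\ell$ of $z_s$. That leaf is within distance $3b_\ell$ of $z_t$. The search therefore ends by level $\ell$, and it costs $\sum_{i\le\ell}O(b_i)=O(b_\ell)$.

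*Step 3.* A lookup and an insertion at level $i$ cost $O(\sqrt{b_i})$ amortized time. The final lookup, if it causes no insertion, is charged to the insertion at the preceding level, or costs $O(1)$ at level zero. Levels $i\le\ell$ cost $O(\sqrt{b_\ell})$ in total.

By Lemma 13, an insertion at a level $i>\ell$ can occur only if $s$ and $t$ have different groups or different epochs at that level. By (4), this has probability at most
$$\frac{b_\ell}{b_i}+\frac{k_\ell}{k_i}\le\frac{2b_\ell}{b_i}.$$
The expected cost of all these levels is
$$\sum_{i>\ell}\frac{2b_\ell}{b_i}\cdot O(\sqrt{b_i})=O(\sqrt{b_\ell}).$$

Choosing the best $s$ for each $t$ and summing proves the theorem. ∎

## 7 Proof of the Main Theorem

**Proof of Theorem 1.** Sample a region tree from Theorem 2, and store with each leaf the face containing its region. Apply Theorem 3 to this tree with independent randomness. The hidden leaf of query $t$ is $\mathrm{leaf}(q_t)$, and the required test is membership of $q_t$ in a region. The space is $O(n^{1+\gamma})$.

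For each $t\ge2$, fix an index $s<t$ that minimizes $t-s+d(q_s,q_t)$. This choice does not depend on the tree. Using this $s$ in Theorem 3 and averaging over the tree, query $t$ contributes
$$O\big(1+\log(t-s)+\log(1+d(q_s,q_t))\big)=O\big(\log(t-s+d(q_s,q_t))\big).$$
Summing over $t$ gives $O(\log n+\mathrm{UB}(Q))$. ∎

**Proof of Corollary 4.** Every term of $\mathrm{UB}(Q)$ is at most $\log(n+2)$, by taking $s=t-1$. Use this bound for the first query of each subsequence. For every other query, take $s=t^-$, which bounds its term by
$$\log(t-t^-)+\log\big(1+d(q_{t^-},q_t)\big).$$

In subsequence $i$, the $m_i-1$ gaps $t-t^-$, together with one extra gap of length one, sum to at most $m$. By concavity, their logarithms sum to at most $m_i\log(m/m_i)$. ∎
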